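# Exact diffusion coefficient of two-dimensional self-gravitating Brownian particles at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the long-time diffusion coefficient of $N$ self-gravitating Brownian particles in the plane at every temperature, for arbitrary masses and friction coefficients, with or without inertia. The potential is softened at short distances in an arbitrary smooth way, and the result does not depend on the softening. The coefficient is a maximum over the partitions of the system into clusters, and is a positive, convex, piecewise linear function of the temperature. It reduces to the formula of Chavanis above the collapse temperature $T_*$. It replaces that formula below $T_*$, including the range $T_c<T<T_*$ that he left open. Its kinks mark the growth of a bound core made of the heaviest particles. For inertial point particles with a common friction coefficient, we prove the same formula without softening above $T_*$, and at all temperatures when the masses are equal.

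## 1 Introduction

A gas with long-range attractive forces can evaporate or collapse instead of reaching equilibrium [1,2]. A simple setting in which to follow this competition is the self-gravitating Brownian gas, whose particles attract each other while coupled to a heat bath [3]. Its overdamped limit also models the chemotactic aggregation of cells [4]. In the plane, energy and entropy both change logarithmically under a dilation, so the outcome is decided by the temperature.

Chavanis [5] used this property to compute the diffusion coefficient of overdamped point particles. For $N$ particles of mass $m$ and friction coefficient $\xi$, he found

$$
D=\frac{k_B(T-T_c)}{\xi m},\qquad k_BT_c=(N-1)\frac{Gm^2}{4}. \tag{1}
$$

He observed that the partition function already diverges at the higher temperature $k_BT_*=NGm^2/4$, and asked what happens for $T_c<T<T_*$. Equation (1) cannot describe the long-time motion anywhere below $T_*$, since it is then smaller than the diffusion coefficient of the centre of mass.

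Later work has clarified the collapse itself. Chavanis and Mannella [6] solved the overdamped case $N=2$ and showed that the Virial theorem behind Eq. (1) fails once a Dirac peak forms. For equal masses, the overdamped process and its collisions have been studied up to blow-up by Fournier and Jourdain [7], Fournier and Tardy [8] and Tardy [9]. Coalescing models, in which a merging rule is prescribed, have been proposed to go further [7,10,11]. One overdamped particle in an asymptotically logarithmic potential, which corresponds to $N=2$, was treated in [12]. For arbitrary masses, the static threshold $T_*$ was determined by Andreasson and Svensson [13]. To our knowledge, the diffusion coefficient of the $N$-body system with arbitrary masses below $T_*$ has not been obtained.

In this paper we determine it. Let particle $i$ have mass $m_i$ and friction coefficient $\xi_i$, and set $\gamma_i=\xi_im_i$ and $\Gamma=\sum_i\gamma_i$. We use the weighted moment of inertia of [5] and define $D$ by

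$$
J(t)=\sum_i\gamma_i\langle |\mathbf r_i(t)|^2\rangle\sim4\Gamma D\,t\qquad(t\to\infty). \tag{2}
$$

For identical particles with a symmetric initial distribution, $D$ is the diffusion coefficient of each particle. We show that, for every softened potential and every $T>0$,

$$
D=\frac{\Lambda}{\Gamma},\qquad \Lambda=\max_{\mathcal P}\Lambda_{\mathcal P},\qquad
\Lambda_{\mathcal P}=|\mathcal P|\,k_BT-\frac G2\sum_{\{A,B\}\subset\mathcal P}M_AM_B. \tag{3}
$$

Here $\mathcal P$ runs over the partitions of the particles into blocks, $|\mathcal P|$ is the number of blocks, $M_A$ is the mass of block $A$, and the sum is over pairs of distinct blocks. For identical particles, Eq. (3) gives

$$
D=\frac{k_B(T-T_c)}{\xi m}\quad(T\ge T_*),\qquad D=\frac{k_BT}{N\xi m}\quad(T\le T_*). \tag{4}
$$

For unequal masses there can be as many as $N-1$ transitions.

The number $\Lambda_{\mathcal P}$ is what the Virial theorem of [5] gives if each block is declared to be one particle, as in the coalescing models. The problem is to prove that the true dynamics reduces to these numbers and selects the largest, although clusters form and break up on all scales. We adapt three known ideas: Graf's vector field from $N$-body scattering theory [14], Nash's comparison of entropy with moments [15], and the description of a configuration by nested scales, as in [16,13]. The optimization over partitions is of a type familiar in combinatorics [17].

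The paper is organized as follows. Section 2 states the results precisely and derives the $H$-theorem and the Virial theorem. Section 3 proves Eq. (3). Section 4 evaluates the maximum and gives the critical temperatures. Section 5 treats inertial point particles.

## 2 Many-body theory

### 2.1 The stochastic equations

From now on $k_B=1$, $\beta=1/T$, $c_{ij}=Gm_im_j$ and $r_{ij}=|\mathbf r_i-\mathbf r_j|$. The potential energy is $U=\sum_{i<j}u_{ij}(r_{ij})$. We consider the inertial dynamics

$$
d\mathbf r_i=\mathbf v_i\,dt,\qquad m_i\,d\mathbf v_i=-\gamma_i\mathbf v_i\,dt-\nabla_iU\,dt+\sqrt{2\gamma_iT}\,d\mathbf B_i, \tag{5}
$$

and the overdamped dynamics

$$
\gamma_i\,d\mathbf r_i=-\nabla_iU\,dt+\sqrt{2\gamma_iT}\,d\mathbf B_i, \tag{6}
$$

where the $\mathbf B_i$ are independent planar Brownian motions.

We call the interaction *softened* if each $u_{ij}(|\mathbf r|)$ is a smooth function of $\mathbf r\in\mathbb R^2$, its derivatives of every order $\ge1$ are bounded, and

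$$
r\,u_{ij}'(r)\to c_{ij}\qquad(r\to\infty). \tag{7}
$$

An example is $\frac12c_{ij}\ln(r^2+a^2)$, to which one may add any smooth radial well or barrier of finite range. Equation (7) implies $|u_{ij}'|\le C/(1+r)$ and $u_{ij}=c_{ij}\ln r+o(\ln r)$.

We write $x=(\mathbf r_1,\dots,\mathbf r_N)$ and $v=(\mathbf v_1,\dots,\mathbf v_N)$. For such $2N$-vectors we set

$$
(a,b)=\sum_i\gamma_i\,\mathbf a_i\cdot\mathbf b_i,\qquad |a|^2=(a,a),\qquad \|a\|^2=\langle|a|^2\rangle,
$$

so that $J=\|x\|^2$. The letter $C$ denotes constants that depend only on the model and the initial law.

For softened interactions, the initial density is taken in the Schwartz class. The density $P_N$ then stays in this class, which justifies the integrations by parts below. Deterministic initial data are included, because they produce a Schwartz density at every positive time by Hörmander's theorem [18, Chap. 2]. Since the forces are bounded, $J(t)\le C(1+t)^2$ and, for Eq. (5), $\|v\|\le C$.

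**Theorem 1.** *For any softened interaction, any $T,m_i,\xi_i>0$, and either dynamics, $J(t)/4t\to\Lambda$.*

*Moreover, one maximizer $\mathcal P_*$ in Eq. (3) is coarser than all the others. Average the law of $x(t)/\sqrt t$ over $1\le t\le\tau$ with the weight $dt/(t\ln\tau)$. As $\tau\to\infty$, this average converges, with its second moments, to the probability measure*

$$
\nu_*(dz)\propto e^{-\beta|z|^2/4}\prod_{i<j\ \text{separated by}\ \mathcal P_*}|\mathbf z_i-\mathbf z_j|^{-\beta c_{ij}}\,dz \tag{8}
$$

*on the space of configurations that are constant on each block of $\mathcal P_*$.*

For point particles, the relevant threshold is the temperature at which the partition function diverges [13]:

$$
T_*=\max_{|A|\ge2}\frac{\sum_{i<j\in A}c_{ij}}{2(|A|-1)}. \tag{9}
$$

**Theorem 2.** *Let $u_{ij}=c_{ij}\ln r$ and $\xi_i=\xi$ in Eq. (5). Take a smooth initial density with compact support away from collisions. Then almost surely no collision occurs, and $J(t)/4t\to\Lambda$ in each of the following cases:*

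1. *$T\ge T_*$, with arbitrary masses;*
2. *$T<T_*$, and the maximum in Eq. (9) is attained by the whole system, as it is for equal masses.*

Until Sec. 5 the interaction is softened.

### 2.2 Exact kinetic equations

The Fokker–Planck equation associated with Eq. (5) is

$$
\partial_tP_N+\sum_i\Big(\mathbf v_i\cdot\nabla_i-\frac{\nabla_iU}{m_i}\cdot\partial_{\mathbf v_i}\Big)P_N=\sum_i\xi_i\,\partial_{\mathbf v_i}\cdot(P_N\mathbf w_i),
\qquad \mathbf w_i=\mathbf v_i+\frac T{m_i}\partial_{\mathbf v_i}\ln P_N .
$$

For Eq. (6) it is

$$
\partial_tP_N=-\sum_i\nabla_i\cdot(P_N\mathbf w_i),\qquad \mathbf w_i=-\frac1{\gamma_i}(\nabla_iU+T\nabla_i\ln P_N).
$$

Let $H$ be the total energy, equal to $U$ in the overdamped case, and let $S=-\int P_N\ln P_N-\beta\langle H\rangle$. In both cases, integration by parts gives

$$
\dot J=2\langle(x,w)\rangle,\qquad S(t)=S(0)+\beta\Delta(t),\qquad \Delta(t)=\int_0^t\|w\|^2ds. \tag{10}
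$$

The second relation is the $H$-theorem, and $\Delta$ is the dissipated free energy.

### 2.3 The exact Virial theorem

The usual Virial theorem [19,5] tests the dynamics against the dilation $x$. We need it for a general vector field $Y(t,x)$. Define

$$
\mathcal VY=T\operatorname{div}Y-\sum_i\mathbf Y_i\cdot\nabla_iU.
$$

In the overdamped case, the definition of $w$ gives $\langle\mathcal VY\rangle=\langle(Y,w)\rangle$. In the inertial case, differentiate $\langle\sum_im_i\mathbf Y_i\cdot\mathbf v_i\rangle$, substitute $\mathbf v_i=\mathbf w_i-(T/m_i)\partial_{\mathbf v_i}\ln P_N$, and integrate by parts in velocity. This gives

$$
\langle\mathcal VY\rangle=\langle(Y,w)\rangle+\frac d{dt}\Big\langle\sum_im_i\mathbf Y_i\cdot\mathbf v_i\Big\rangle-\Big\langle\sum_im_i\mathbf w_i\cdot(\partial_t+v\cdot\nabla)\mathbf Y_i\Big\rangle .
$$

Since $\|v\|\le C$, both dynamics satisfy

$$
\Big|\int_{t_1}^{t_2}\langle\mathcal VY-(Y,w)\rangle\,dt\Big|\le C\Big[\|Y(t_1)\|+\|Y(t_2)\|+\int_{t_1}^{t_2}\|w\|\big(\|\partial_tY\|+\sup_x|\nabla Y|\big)dt\Big]. \tag{11}
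$$

Because $x$ has a density, mollification extends Eq. (11) to locally Lipschitz fields for which $\nabla Y$ is bounded and $\partial_tY$ grows at most linearly in $x$.

### 2.4 Clusters

We write $\mathcal P\le\mathcal Q$ when $\mathcal P$ is finer than $\mathcal Q$. The coarsest common refinement is $\mathcal P\wedge\mathcal Q$, and the finest common coarsening is $\mathcal P\vee\mathcal Q$. In terms of the couplings,

$$
\Lambda_{\mathcal P}=|\mathcal P|\,T-\frac12\sum_{i<j\ \text{separated by}\ \mathcal P}c_{ij}.
$$

This function is supermodular:

$$
\Lambda_{\mathcal P}+\Lambda_{\mathcal Q}\le\Lambda_{\mathcal P\vee\mathcal Q}+\Lambda_{\mathcal P\wedge\mathcal Q}. \tag{12}
$$

To see this, link a block of $\mathcal P$ to a block of $\mathcal Q$ when they intersect. The resulting graph has $|\mathcal P|+|\mathcal Q|$ vertices, $|\mathcal P\wedge\mathcal Q|$ edges and $|\mathcal P\vee\mathcal Q|$ components. Hence $|\mathcal P|+|\mathcal Q|\le|\mathcal P\vee\mathcal Q|+|\mathcal P\wedge\mathcal Q|$. In addition, each pair is separated at most as many times on the right of Eq. (12) as on the left, and $c_{ij}\ge0$.

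Let $\Pi_{\mathcal P}$ replace each position by the $\gamma$-weighted barycentre of its block. This is an orthogonal projection for $(\cdot,\cdot)$, with trace $2|\mathcal P|$.

Given $x$ and $R>0$, link two particles when $r_{ij}\le R$, and let $\mathcal C(x,R)$ be the partition into connected components. Then $|x-\Pi_{\mathcal C(x,R)}x|\le CR$. Let $R_{ij}\le r_{ij}$ be the least $R$ at which $i$ and $j$ lie in one component. If the $R_e$ are the edge lengths of a minimal spanning tree of the configuration, then

$$
|\mathcal C(x,R)|=1+\#\{e:R_e>R\}. \tag{13}
$$

For $L\ge e$, we define the average over scales

$$
\bar\Lambda_L(x)=\frac1{\ln L}\int_1^L\Lambda_{\mathcal C(x,R)}\frac{dR}R\le\Lambda .
$$

## 3 The diffusion coefficient

The same function $\bar\Lambda_L$ controls both the growth of $J$ and the entropy. Comparing the two will show that the system comes close to equilibrium at every scale, and this will select the partition.

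### 3.1 The Virial of the clusters

Consider the field

$$
Y^L(x)=\frac1{\ln L}\int_1^L\Pi_{\mathcal C(x,R)}\,x\,\frac{dR}R.
$$

It satisfies $|Y^L-x|\le CL/\ln L$. We claim that it is Lipschitz uniformly in $L$, and that, almost everywhere and uniformly in $x$,

$$
\mathcal VY^L=2\bar\Lambda_L+o(1)\qquad(L\to\infty). \tag{14}
$$

Let $R^-_{\mathcal P}$ be the least link length that makes every block of $\mathcal P$ internally connected. Let $R^+_{\mathcal P}$ be the least distance between different blocks, infinite if there is only one. These are Lipschitz functions of $x$ when finite, and $\mathcal C(x,R)=\mathcal P$ exactly when $R^-_{\mathcal P}\le R<R^+_{\mathcal P}$. Therefore

$$
Y^L=x-\sum_{\mathcal P}a_{\mathcal P}\,(x-\Pi_{\mathcal P}x),\qquad
a_{\mathcal P}=\frac{[\ln\min(R^+_{\mathcal P},L)-\ln\max(R^-_{\mathcal P},1)]_+}{\ln L},
$$

with $\sum_{\mathcal P}a_{\mathcal P}=1$. Where $a_{\mathcal P}>0$, we have

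$$
|\nabla a_{\mathcal P}|\le \frac{C}{\max(R^-_{\mathcal P},1)\ln L},\qquad |x-\Pi_{\mathcal P}x|\le CR^-_{\mathcal P}.
$$

Elsewhere $\nabla a_{\mathcal P}=0$ almost everywhere. Thus $\nabla Y^L=\sum_{\mathcal P} a_{\mathcal P}\Pi_{\mathcal P}+O(1/\ln L)$. This proves the Lipschitz bound and gives

$$
\operatorname{div}Y^L=2\sum_{\mathcal P}a_{\mathcal P}|\mathcal P|+O(1/\ln L).
$$

Next, the barycentres attached to $i$ and $j$ coincide for $R\ge R_{ij}$, and differ by $\mathbf r_i-\mathbf r_j+O(R)$ for $R<R_{ij}$. Hence

$$
\mathbf Y^L_i-\mathbf Y^L_j=b_{ij}(\mathbf r_i-\mathbf r_j)+O\Big(\frac{r_{ij}}{\ln L}\Big),\qquad
b_{ij}=\frac{\ln_+\min(R_{ij},L)}{\ln L}=\sum_{\mathcal P\ \text{separating}\ i,j}a_{\mathcal P}.
$$

The pair $i,j$ therefore contributes $b_{ij}r_{ij}u_{ij}'(r_{ij})+O(1/\ln L)$ to $Y^L\cdot\nabla U$. Since $b_{ij}\le\min(1,\ln_+r_{ij}/\ln L)$, Eq. (7) shows that this equals $b_{ij}c_{ij}+o(1)$ uniformly. Summing over pairs proves Eq. (14).

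### 3.2 A bound on the entropy

We claim that, with an error independent of $t$,

$$
S(t)\le2\beta\ln L\,\langle\bar\Lambda_L\rangle+\frac{J(t)}{L^2}+o(\ln L). \tag{15}
$$

Put $W=2\beta\bar\Lambda_L\ln L$. By Eq. (13),

$$
W=2\ln L+2\sum_e\ln_+\min(R_e,L)-\beta\sum_{i<j}c_{ij}\ln_+\min(R_{ij},L).
$$

For any $\epsilon>0$, Eq. (7) gives $\beta U\ge\beta\sum_{i<j} c_{ij}\ln_+r_{ij}-\epsilon\ln(2+|x|)-C_\epsilon$. Using $r_{ij}\ge R_{ij}$, we obtain

$$
e^{-\beta U-W-|x|^2/L^2}\le C_\epsilon L^{\epsilon-2}\,e^{-|x|^2/2L^2}\prod_ee^{-2\ln_+\min(R_e,L)}.
$$

To integrate, sum over the finitely many possible trees, and use $\mathbf r_1$ and the edge vectors as coordinates. The Gaussian is bounded by a product of Gaussians of width $CL$ in these coordinates. The variable $\mathbf r_1$ contributes $CL^2$, and each edge contributes $C\ln L$. The integral is therefore at most $C_\epsilon L^\epsilon(\ln L)^{N-1}$.

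Now apply the Gibbs inequality

$$
-\int P_N\ln P_N\le\langle\Phi\rangle+\ln\int e^{-\Phi} \tag{16}
$$

with $\Phi=\beta H+W+|x|^2/L^2$. The velocity integral, when present, is a constant. Since $\epsilon$ is arbitrary, Eq. (15) follows.

### 3.3 The self-similar regime

Taking $L=e+t$ in Eq. (15), and using $J\le C(1+t)^2$ and Eq. (10), gives

$$
\Delta(t)\le C\ln(e+t). \tag{17}
$$

Equation (10) also gives $\sqrt{J(t)}\le\sqrt{J(0)}+\sqrt{t\Delta(t)}$, so that $J(t)=O(t\ln t)$.

Apply Eq. (11) on $[0,\tau]$ to $Y^L$ with $L=\sqrt\tau$. Its right-hand side is $O(\sqrt{\tau\ln\tau})$. Replacing $(Y^L,w)$ by $(x,w)$ costs at most

$$
C\frac{L}{\ln L}\sqrt{\tau\Delta(\tau)}=O\Big(\frac{\tau}{\sqrt{\ln\tau}}\Big).
$$

With Eqs. (10) and (14), we obtain

$$
\frac{J(\tau)}{4\tau}=\frac1\tau\int_0^\tau\langle\bar\Lambda_{\sqrt\tau}\rangle\,dt+o(1). \tag{18}
$$

In particular,

$$
\limsup_{\tau\to\infty}\frac{J(\tau)}{4\tau}\le\Lambda. \tag{19}
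$$

For the lower bound, set $\sigma=\liminf_{t\to\infty}\Delta(t)/\ln t$. As $J(t)\le C(1+t)$ by Eq. (19), Eq. (15) with $L=\sqrt\tau$ gives

$$
\Delta(t)\le\langle\bar\Lambda_{\sqrt\tau}\rangle\ln\tau+o(\ln\tau)\qquad(0\le t\le\tau). \tag{20}
$$

Average this over $t\in[0,\tau]$. The mean of $\Delta$ is at least $(\sigma-o(1))\ln\tau$, so Eq. (18) yields

$$
\liminf_{\tau\to\infty}\frac{J(\tau)}{4\tau}\ge\sigma. \tag{21}
$$

It remains to prove that $\sigma\ge\Lambda$.

A self-similar expansion has the velocity field $x/2t$. Expanding the square, using Eq. (10) and integrating by parts in time, we find

$$
\int_1^\tau\Big\|w-\frac x{2t}\Big\|^2dt=\Delta(\tau)-\int_1^\tau\frac{J(t)}{4t}\frac{dt}t+O(1). \tag{22}
$$

From now on, $\tau\to\infty$ along a sequence for which $\Delta(\tau)/\ln\tau\to\sigma$. Let $\mathbb E_\tau$ be the expectation in which $t$ has the law $dt/(t\ln\tau)$ on $[1,\tau]$ and $x$ has its law at time $t$. The left-hand side of Eq. (22) is nonnegative, so Eq. (21) forces

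$$
\mathbb E_\tau\frac{|x|^2}{4t}\to\sigma,\qquad\int_1^\tau\Big\|w-\frac x{2t}\Big\|^2dt=o(\ln\tau). \tag{23}
$$

Call a field *admissible* if $|Y|/\sqrt t$, $\partial_tY$ and $\nabla Y$ are bounded for $t\ge1$. Apply Eq. (11) to $Y/t$ on $[1,\tau]$. By Eq. (17), the right-hand side is $O(\sqrt{\ln\tau})$. By Eq. (23) and the Cauchy–Schwarz inequality, replacing $w$ by $x/2t$ costs $o(\ln\tau)$. Thus every admissible field satisfies

$$
\mathbb E_\tau\Big[\mathcal VY-\frac{(Y,x)}{2t}\Big]\to0. \tag{24}
$$

This is an asymptotic equilibrium condition in the potential $U+|x|^2/4t$.

### 3.4 Equilibrium at every scale

We add a symbol $\varnothing$, regarded as coarser than every partition, with $\Pi_\varnothing=0$ and $\Lambda_\varnothing=0$. It joins all pairs. For $\mathcal P<\mathcal Q$, let $E(\mathcal P,\mathcal Q)$ be the range of $\Pi_{\mathcal P}-\Pi_{\mathcal Q}$, and put $y=(\Pi_{\mathcal P}-\Pi_{\mathcal Q})x$. The vector $y$ gives the relative positions of the $\mathcal P$-blocks inside each $\mathcal Q$-block.

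Call a pair *active* if it is separated by $\mathcal P$ and joined by $\mathcal Q$. Then

$$
\dim E(\mathcal P,\mathcal Q)-\beta\sum_{\rm active}c_{ij}=2\beta(\Lambda_{\mathcal P}-\Lambda_{\mathcal Q}). \tag{25}
$$

Let $\Omega\subset E(\mathcal P,\mathcal Q)$ be the set on which $\mathbf y_i\ne\mathbf y_j$ for every active pair. It is connected, being the complement of finitely many subspaces of codimension two.

**The hierarchy of scales.** Take the lengths $1$, $\sqrt t$, $1+r_{ij}$ and $1+|y|$, for all choices of $\mathcal P<\mathcal Q$. Their ratios, and the quotients of the vectors $y$ by these lengths, form a finite list of random variables. After adding points at infinity, they take values in a compact space, so their joint law converges along a subsequence. By Skorokhod's representation theorem [20], we may realize the points $(t,x)$ for the different $\tau$ on one probability space, with expectation $\mathbb E$, so that all these variables converge almost surely. Then $t\to\infty$, and $x/\sqrt t$ has a finite limit by Eq. (23).

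Two lengths have the same *order* if their ratio has a finite positive limit. Number the orders of $1$, $1+r_{ij}$ and $\sqrt t$ increasingly as $0,\dots,\ell$. The length $1$ has order $0$, and $\sqrt t$ has order $\ell\ge1$. For $l<\ell$, let $\mathcal P_l$ join $i$ and $j$ when $1+r_{ij}$ has order at most $l$. By the triangle inequality this is a partition. We obtain a random chain

$$
\mathcal P_0<\mathcal P_1<\dots<\mathcal P_{\ell-1}.
$$

Fix a deterministic pair $\mathcal P<\mathcal Q$. We distinguish three cases, each with an event $\mathcal A$, a length $\varrho$, a domain and a potential $V$. All sums are over active pairs.

**(a) Microscopic scale.** Here $\mathcal P$ is the partition into singletons, $\mathcal Q\neq\varnothing$, $\mathcal A=\{\mathcal P_0=\mathcal Q\}$ and $\varrho=1$. The domain is $E(\mathcal P,\mathcal Q)$, and $V=\sum u_{ij}(|\mathbf z_i-\mathbf z_j|)$.

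**(b) Intermediate scales.** Here $\mathcal Q\neq\varnothing$, $\mathcal A$ is the event that $(\mathcal P,\mathcal Q)=(\mathcal P_{l-1},\mathcal P_l)$ for some $0<l<\ell$, and $\varrho=|y|$. The domain is $\Omega$, and $V=\sum c_{ij}\ln|\mathbf z_i-\mathbf z_j|$.

**(c) Diffusive scale.** Here $\mathcal Q=\varnothing$, $\mathcal A=\{\mathcal P_{\ell-1}=\mathcal P\}$ and $\varrho=\sqrt t$. The domain is $\Omega$, and $V=\sum c_{ij}\ln|\mathbf z_i-\mathbf z_j|+|z|^2/4$.

On $\mathcal A$, the limit $z=\lim y/\varrho$ exists and lies in the domain. We claim that

$$
\mathbb E\big[\mathbf 1_{\mathcal A}\,(T\operatorname{div}\phi-\phi\cdot\nabla V)(z)\big]=0 \tag{26}
$$

for smooth fields $\phi$ with values in $E(\mathcal P,\mathcal Q)$. In cases (a) and (c), $\phi$ has compact support in the domain. In case (b), $\phi$ is homogeneous of degree one, and its support meets the unit sphere in a compact subset of $\Omega$.

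**Proof of Eq. (26).** Let $\theta$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\delta>0$, set

$$
Y=\chi\,\varrho\,\phi(y/\varrho),\qquad\chi=\prod_\kappa\theta(\kappa/\delta).
$$

The product runs over the following ratios $\kappa$:

- in cases (b) and (c), the ratio $1/\varrho$, and $(1+r_{ij})/\varrho$ for the pairs joined by $\mathcal P$;
- in cases (a) and (b), the ratio $\varrho/\sqrt t$, and $\varrho/(1+r_{ij})$ for the pairs separated by $\mathcal Q$.

For fixed $\delta$ the field is admissible, with $|\nabla Y|\le C/\delta$. We evaluate the three terms in Eq. (24), with constants that may depend on $\phi$ but not on $\delta$.

First, $\operatorname{div}Y$ involves only derivatives along $E(\mathcal P,\mathcal Q)$, which preserve the distances inside the blocks of $\mathcal P$. On the support of $\chi$, the derivative of each $\ln\kappa$ along $\varrho\phi$ is therefore bounded. Hence

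$$
\operatorname{div}Y=\chi\,(\operatorname{div}\phi)(y/\varrho)+O(\mathbf 1_{\mathcal B}),
$$

where $\mathcal B$ is the event that some $\kappa$ lies in $[\delta,2\delta]$.

Second, consider $Y\cdot\nabla U$. Pairs joined by $\mathcal P$ contribute nothing. Pairs separated by $\mathcal Q$ contribute $O(\varrho/(1+r_{ij}))=O(\delta)$. For an active pair, $\mathbf r_i-\mathbf r_j=\mathbf y_i-\mathbf y_j$ in case (a). In cases (b) and (c), on the support of $Y$ we have

$$
\mathbf r_i-\mathbf r_j=\mathbf y_i-\mathbf y_j+O(\delta\varrho),\qquad|\mathbf y_i-\mathbf y_j|\ge\varrho/C,\qquad\varrho\ge1/(2\delta).
$$

By Eq. (7), the force may then be replaced by that of the logarithmic potential, with an error in $Y\cdot\nabla U$ that vanishes uniformly as $\delta\to0$.

Third, $(Y,x)/2t=O(\delta|x|/\sqrt t)$ in cases (a) and (b). In case (c) it equals $\chi\,(\phi,y/\varrho)/2+O(\delta)$, which accounts for the quadratic term of $V$.

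Altogether,

$$
\mathcal VY-\frac{(Y,x)}{2t}=\chi\,(T\operatorname{div}\phi-\phi\cdot\nabla V)(y/\varrho)+O(\mathbf 1_{\mathcal B})+o_{\delta\to0}(1)\Big(1+\frac{|x|}{\sqrt t}\Big).
$$

Insert this in Eq. (24), and let $\tau\to\infty$ and then $\delta\to0$. The probability of $\mathcal B$ tends to zero, because a fixed number belongs to $[\delta,2\delta]$ for no sufficiently small $\delta$. The factor $\chi$ tends to the indicator that every $\kappa$ has limit zero. This condition, together with the condition that $\lim y/\varrho$ lies in the domain, is exactly the event $\mathcal A$. Dominated convergence gives Eq. (26).

**The limiting measures.** Let $\nu$ be the law of $z$ restricted to $\mathcal A$. In cases (a) and (c), Eq. (26) says that $e^{\beta V}\nu$ has zero gradient in the sense of distributions. The domain is connected, so

$$
\nu={\rm const}\times e^{-\beta V}dz. \tag{27}
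$$

In case (b), $z$ lies on the unit sphere. Let $\tilde\nu$ be the image of $\nu\otimes ds/s$ under $(z,s)\mapsto sz$, with $0<s<\infty$. Given a smooth field $\psi$ with compact support in $\Omega$, apply Eq. (26) to

$$
\phi(y)=\int_0^\infty\psi(sy)\,\frac{ds}{s^2}.
$$

Since $\nabla V$ is homogeneous of degree $-1$, this gives $\int(T\operatorname{div}\psi-\psi\cdot\nabla V)\,d\tilde\nu=0$. Thus $\tilde\nu$ also has the form (27). By construction, it is invariant under dilations and finite on the shell $1\le|z|\le e$.

### 3.5 Selection of the partition

There are finitely many events $\mathcal A$. Consider one of positive probability, so that the constant in Eq. (27) is positive. For $\mathcal P\le\mathcal P'<\mathcal Q$, write $z=z'+z''$ with $z'\in E(\mathcal P,\mathcal P')$ and $z''\in E(\mathcal P',\mathcal Q)$. We take $z'=0$ if $\mathcal P'=\mathcal P$.

In case (a), $e^{-\beta V}$ must be integrable over $|z'|\le1$, $|z''|\ge1$. There, for every $\epsilon>0$, it is bounded below by a positive multiple of $|z''|^{-\beta\sum c_{ij}-\epsilon}$, where the sum is over the pairs active for $(\mathcal P',\mathcal Q)$. By Eq. (25), integrability requires $\Lambda_{\mathcal P'}\le\Lambda_{\mathcal Q}$.

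In cases (b) and (c), take $\mathcal P<\mathcal P'<\mathcal Q$. On bounded sets, $e^{-\beta V}$ is bounded below by a positive multiple of $|z'|^{-\beta\sum c_{ij}}$, where the sum is now over the pairs active for $(\mathcal P,\mathcal P')$. Integrability near $z'=0$ requires $\Lambda_{\mathcal P'}<\Lambda_{\mathcal P}$. In case (b), dilation invariance and Eq. (25) also give $\Lambda_{\mathcal P}=\Lambda_{\mathcal Q}$.

We conclude that, almost surely,

$$
\begin{aligned}
\Lambda_{\mathcal P'}&\le\Lambda_{\mathcal P_0}&&\text{if }\mathcal P'\le\mathcal P_0,\\
\Lambda_{\mathcal P'}&\le\Lambda_{\mathcal P_l}&&\text{if }\mathcal P_{l-1}\le\mathcal P'\le\mathcal P_l,\\
\Lambda_{\mathcal P'}&<\Lambda_{\mathcal P_{\ell-1}}&&\text{if }\mathcal P'>\mathcal P_{\ell-1}.
\end{aligned} \tag{28}
$$

Call $\mathcal Q$ *stable* if no refinement has a larger value of $\Lambda_{\mathcal Q}$. For a stable $\mathcal Q$ and any $\mathcal P'$, Eq. (12) gives

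$$
\Lambda_{\mathcal P'}\le\Lambda_{\mathcal P'\vee\mathcal Q}. \tag{29}
$$

The first line of Eq. (28) says that $\mathcal P_0$ is stable. If $\mathcal P_{l-1}$ is stable and $\mathcal P'\le\mathcal P_l$, then Eq. (29) and the second line give

$$
\Lambda_{\mathcal P'}\le\Lambda_{\mathcal P'\vee\mathcal P_{l-1}}\le\Lambda_{\mathcal P_l}.
$$

By induction, $\mathcal P_{\ell-1}$ is stable. Equation (29) and the third line then show that $\Lambda_{\mathcal P'}\le\Lambda_{\mathcal P_{\ell-1}}$ for every $\mathcal P'$, strictly unless $\mathcal P'\le\mathcal P_{\ell-1}$. Thus $\mathcal P_{\ell-1}$ is almost surely the coarsest maximizer $\mathcal P_*$.

By case (c), $z=\lim x/\sqrt t$ has the law $\nu_*$ of Eq. (8). By Eq. (25), the density of $s=|z|$ is proportional to $s^{2\beta\Lambda-1}e^{-\beta s^2/4}$, so $\mathbb E|z|^2/4=\Lambda$. Fatou's lemma and Eq. (23) give $\sigma\ge\Lambda$. Together with Eqs. (19) and (21), this proves

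$$
\lim_{t\to\infty}\frac{J(t)}{4t}=\Lambda .
$$

Finally, Eq. (20) gives $\limsup\Delta(\tau)/\ln\tau\le\Lambda$, so $\Delta(\tau)/\ln\tau\to\Lambda$. The argument therefore applies to every sequence $\tau\to\infty$, and the averaged law converges to $\nu_*$. The mean of $|x|^2/t$ converges to its value under $\nu_*$, which gives uniform integrability and the convergence of all second moments. This completes the proof of Theorem 1.

## 4 The critical temperatures

### 4.1 The bound core

Let $T_c=\sum_{i<j}c_{ij}/2N$, as in [5]. Then

$$
\Lambda_{\mathcal P}=N(T-T_c)+\sum_{A\in\mathcal P}f(A),\qquad f(A)=\frac G2\sum_{i<j\in A}m_im_j-(|A|-1)T.
$$

An optimal partition has at most one block with more than one particle. Indeed, such a block has $f(A)\ge0$, since otherwise it could be split into singletons. The inequality $\sum_{i<j\in A}m_im_j\le M_A^2(|A|-1)/(2|A|)$ then gives $T\le GM_A^2/8$. Two such blocks would satisfy $T\le GM_AM_B/8$, and merging them would increase $\Lambda_{\mathcal P}$ by $GM_AM_B/2-T>0$.

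Among blocks of a given size, $f$ is largest for the heaviest particles. Ordering the masses as $m_1\ge\dots\ge m_N$, we obtain

$$
\Gamma D=N(T-T_c)+\max_{1\le k\le N}\Big[\frac G2\sum_{i<j\le k}m_im_j-(k-1)T\Big]. \tag{30}
$$

For the largest maximizing $k$, the $k$ heaviest particles form a core that is point-like on the diffusive scale, while the other $N-k$ evaporate. Between transitions, $\Gamma\,dD/dT=N-k+1$ counts the objects that move separately.

The correction in Eq. (30) vanishes exactly when $T\ge T_*$. At the other end, $D$ equals its lower bound $T/\Gamma$ exactly when

$$
T\le T_{**}=\min_{1\le k<N}\frac{G}{2(N-k)}\sum_{j>k}\sum_{i<j}m_im_j .
$$

For identical particles, the bracket in Eq. (30) is $(k-1)(kGm^2/4-T)$. It is convex in $k$, so its maximum is attained at $k=1$ or $k=N$, which gives Eq. (4). The gas is bound throughout $T_c<T<T_*$, and $D$ has no singularity at $T_c$.

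### 4.2 The case $N=3$

Take the masses $m,m,\epsilon m$ with $\epsilon<1/2$. Then

$$
\Gamma D=\begin{cases}
3T-\frac12(1+2\epsilon)Gm^2,&T\ge Gm^2/2,\\[2pt]
2T-\epsilon Gm^2,&\epsilon Gm^2\le T\le Gm^2/2,\\[2pt]
T,&T\le\epsilon Gm^2.
\end{cases}
$$

On cooling, the heavy particles first form a binary, which captures the light particle at a lower temperature. More generally, if the numbers $\frac G2m_{k+1}(m_1+\dots+m_k)$ decrease strictly with $k$, they are $N-1$ distinct transition temperatures.

### 4.3 Vanishing softening

In the overdamped case, replace $u_{ij}(r)$ by $u_{ij}(r/a)$ and release all the particles from the origin. Brownian scaling gives $J_a(t)=a^2J_1(t/a^2)$. Hence

$$
\lim_{a\to0}J_a(t)=4\Lambda t\qquad\text{for every }t>0.
$$

For this initial condition, Eq. (3) is therefore exact at all times in the point-particle limit, whatever the masses and the softening.

## 5 The case of point particles

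We now prove Theorem 2. Below $T_*$ the Gibbs measure is no longer locally finite, so we use a different entropy estimate.

With a common friction coefficient, the centre of mass $\mathbf R$ is a free Brownian particle of mass $M=\sum_i m_i$, and $\xi M\langle\mathbf R^2\rangle\sim4Tt$. The relative coordinates $q=(\sqrt{m_i}(\mathbf r_i-\mathbf R))_i$ span a Euclidean space of dimension $n=2(N-1)$ and obey

$$
dq=p\,dt,\qquad dp=-\xi p\,dt-\nabla U\,dt+\sqrt{2\xi T}\,dB .
$$

In this section, norms are Euclidean and $H=|p|^2/2+U$. We set

$$
I(t)=\langle|q|^2\rangle,\qquad K(t)=\int_0^t\langle|p|^2\rangle\,ds=nt\,\Theta(t),
$$

so that $\Theta$ is the time-averaged kinetic temperature. We have $J=\xi M\langle\mathbf R^2\rangle+\xi I$. We also have $q\cdot\nabla U=nT_0$, where $T_0=\sum_{i<j}c_{ij}/n\le T_*$.

### 5.1 The kinetic temperature

Replace $U$ by a smooth potential $U^\eta\ge U$, modifying each pair potential only for $r<\eta$. Take $\eta$ smaller than all initial distances. Let $s(t)$ be the Gibbs entropy of $(q,p)$. The kinetic equation gives

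$$
\frac{d\langle H^\eta\rangle}{dt}=\xi\big(nT-\langle|p|^2\rangle\big),\qquad
\dot s=-\xi n+\xi T\int\frac{|\nabla_pP|^2}{P}\ge-\xi n+\frac{\xi Tn^2}{\langle|p|^2\rangle}.
$$

The inequality follows from $n=-\int p\cdot\nabla_pP$ and Cauchy–Schwarz. Integrating in time and using Jensen's inequality, we obtain for any $b>0$

$$
\big[s-b\langle H^\eta\rangle\big]_0^t\ge\xi nt\,(\Theta-T)\Big(b-\frac1\Theta\Big). \tag{31}
$$

To bound the left-hand side from above, use Eqs. (9) and (13):

$$
-U\le\sum_{i<j}c_{ij}\ln_+\frac1{R_{ij}}\le2T_*\int_0^1\big(N-|\mathcal C(x,R)|\big)\frac{dR}R=2T_*\sum_e\ln_+\frac1{R_e}.
$$

For $b<1/T_*$, integration in tree coordinates shows that $e^{-bH}(1+|q|^2)^{-n}$ is integrable. Since $H^\eta\ge H$, Eq. (16) gives

$$
s-b\langle H^\eta\rangle\le C_b+n\ln(1+I)
$$

uniformly in $\eta$. Moreover, $I(t)\le2I(0)+2nt^2\Theta$. Therefore

$$
\xi nt\,(\Theta-T)\Big(b-\frac1\Theta\Big)\le C_b+n\ln(1+t^2\Theta). \tag{32}
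$$

Given $\Theta_1>\max(T,T_*)$, choose $1/\Theta_1<b<1/T_*$. For $\Theta\ge\Theta_1$, the left-hand side of Eq. (32) is at least a positive multiple of $t\Theta$. Thus $\Theta(t)\le\Theta_1$ for all large $t$, uniformly in $\eta$. As $K$ is increasing, $K(t)$ is also bounded uniformly in $\eta$ for each fixed $t$.

Appendix A deduces that there are no collisions, and that the regularized and exact trajectories agree on $[0,t]$ with probability tending to one as $\eta\to0$. By Fatou's lemma, the exact dynamics has finite $K(t)$ and satisfies

$$
\limsup_{t\to\infty}\Theta(t)\le\max(T,T_*). \tag{33}
$$

### 5.2 The diffusion coefficient

Apply Itô's formula to $q\cdot p+\xi|q|^2/2$ and to $H$ for the exact dynamics. The stochastic integrals have mean zero because $K$ is finite. For almost every $t$,

$$
\dot I+\xi I={\rm const}+2nt(\Theta-T_0),\qquad\langle H\rangle={\rm const}+\xi(nTt-K). \tag{34}
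$$

Suppose first that $T\ge T_*$. Since $\langle U\rangle\le C\ln(2+I)\le C\ln(2+t)$, the second identity gives

$$
\tfrac12\dot K+\xi K\ge\xi nTt-C\ln(2+t).
$$

An integrating factor yields $K\ge nTt-O(\ln t)$. With Eq. (33), this shows that $\Theta\to T$. The first identity now gives $\xi I/t\to2n(T-T_0)$, so

$$
\frac{J}{4t}\to T+(N-1)(T-T_0)=N(T-T_c)=\Lambda .
$$

Suppose next that $T<T_*=T_0$. Equations (33) and (34) give $\dot I+\xi I\le o(t)$. Since $I\ge0$, it follows that $I=o(t)$ and $J/4t\to T$. This is again $\Lambda$, because the bracket in Eq. (30) is at most $(k-1)(T_*-T)$, with equality at $k=N$. Theorem 2 is proved.

## 6 Conclusion: chemotaxis and open cases

We have determined the diffusion coefficient of the softened two-dimensional self-gravitating Brownian gas at every temperature. Among all ways of grouping its particles, the gas adopts one that maximizes the growth of the moment of inertia. The result depends neither on inertia nor on the short-distance form of the interaction.

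The proof of Theorem 1 uses only $c_{ij}\ge0$, and not the product form $Gm_im_j$. It therefore applies to multi-species chemotactic models of the form (6) with arbitrary symmetric attractive couplings. It does not apply to a plasma, where couplings of both signs destroy Eq. (12).

Two questions remain open. First, for inertial point particles below $T_*$, we have not treated unequal friction coefficients, or masses for which the maximum in Eq. (9) is attained only by a proper subsystem. Second, Theorem 1 identifies the individual coefficients

$$
D_i=\frac14\int|\mathbf z_i|^2\,d\nu_*
$$

only as logarithmic time averages of $\langle|\mathbf r_i|^2\rangle/4t$. Their weighted mean $D$ is an ordinary limit.

## Appendix A: Absence of collisions

Fix $t$, and consider the regularized dynamics of Sec. 5.1. We have

$$
\sup_{s\le t}|q|\le|q(0)|+\int_0^t|p|\,ds .
$$

The drift of $H^\eta$ is at most $\xi nT$, and its martingale part has mean square $2\xi TK(t)$. Since $K(t)$ is bounded uniformly in $\eta$, Doob's inequality shows that the event

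$$
\mathcal G_h=\{|q|\le h\text{ and }H^\eta\le h\text{ on }[0,t]\}
$$

has probability tending to one as $h\to\infty$, uniformly in $\eta$. On this event the trajectory stays in the fixed region $\mathcal R_h=\{|q|\le h,\ H\le h\}$.

For each realization of the noise, the flow has Jacobian $e^{-\xi ns}$. The density is therefore at most $Ce^{\xi nt}$ on $[0,t]$, and

$$
\Big\langle\mathbf 1_{\mathcal G_h}\int_0^t\frac{|p|}{r_{ij}}\,ds\Big\rangle\le Cte^{\xi nt}\int_{\mathcal R_h}\frac{|p|}{r_{ij}}\,dq\,dp<\infty .
$$

The last integral is finite because the integration over $p$ produces only powers of logarithms of the distances, while $1/r$ is locally integrable in the plane to every power less than two.

Now $|d\ln r_{ij}/ds|\le C|p|/r_{ij}$. By Markov's inequality, the probability that some distance reaches $\eta$ before time $t$ is at most

$$
{\rm Prob}(\mathcal G_h^c)+\frac{C_{h,t}}{\ln(1/\eta)}
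$$

for small $\eta$. This tends to zero on letting $\eta\to0$ and then $h\to\infty$. Until such a distance is reached, the regularized and exact equations coincide. The exact solution therefore exists for all times and has no collision.
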